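\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amssymb,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$p$-groups with a prescribed number of automorphisms]{Finite $p$-groups with prescribed order and number of automorphisms}
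\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, for every prime $p$, a group of order $p^n$ with exactly $p^h$ automorphisms, whenever $n$ and $h$ are large and of comparable size. This settles MacHale's problem on the equation $\lvert\Aut(G)\rvert=\lvert G\rvert$ for the remaining primes $3$ and $5$, and shows that every positive rational number equals $\lvert\Aut(G)\rvert/\lvert G\rvert$ for some finite nilpotent group $G$.
\end{abstract}


\maketitle

\section{Introduction}

All the groups in this paper are finite, and $p$ denotes an arbitrary prime.

Which pairs of numbers occur as $\bigl(\lvert G\rvert,\lvert\Aut(G)\rvert\bigr)$ for a $p$-group $G$? For a long time it was expected that the first number divides the second if $G$ is not abelian. J.~Gonz\'alez-S\'anchez and A.~Jaikin-Zapirain disproved this in \cite{GJ}, starting from a Lie algebra of T.~Sato \cite{Sato} which has nonzero center and only inner derivations. Two problems in the Kourovka Notebook \cite{Kou} ask for exact values instead of inequalities. D.~MacHale (Problem 16.63) asked whether there is a nontrivial $p$-group of odd order with $\lvert\Aut(G)\rvert=\lvert G\rvert$. M.~T\u{a}rn\u{a}uceanu (Problem 21.97) asked whether every positive rational number has the form $\lvert\Aut(G)\rvert/\lvert G\rvert$.

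We prove here that no restriction at all survives when the two exponents are large and comparable. More precisely (Theorem \ref{th:main}), given $K>1$ there is a number $n_0$, independent of $p$, such that for all integers $n,h$ with
\[
n\geq n_0\qquad\text{and}\qquad n/K\leq h\leq Kn
\]
there is an explicit group of order $p^n$ with exactly $p^h$ automorphisms. The case $h=n$ solves MacHale's problem for every prime and in every large order. The case of a fixed difference $h-n$ solves T\u{a}rn\u{a}uceanu's problem within the class of nilpotent groups.

The method comes from the classification of low-dimensional quadratic Lie algebras by S.~Benayadi and A.~Elduque \cite{BE}. They split a Lie algebra into isotypic components for a Levi subalgebra $\frsl(V)$, $\dim V=2$, as in \cite{EO}, so that the unknown part of the bracket is reduced to bilinear maps on the multiplicity spaces. We use this reduction over the ring $\bZ/p^e\bZ$, with a congruence subgroup of $\SL(V)$ in the role of the Levi subalgebra. The automorphisms are then governed by matrices which preserve one symmetric bilinear map on the multiplicity space of $V$, and these matrices can be counted exactly.

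The closest earlier result is due to Y.~Gan, B.~Omirov and J.~Ruan \cite{GOR}. Using a Lie algebra of dimension $20$, they prove that for each prime $p\geq 7$ there exists a nontrivial $p$-group with $\lvert\Aut(G)\rvert=\lvert G\rvert$. They also report an earlier candidate, found by computer by Kriebel, and show for $p\geq7$ that $\log\lvert\Aut(G)\rvert/\log\lvert G\rvert$ can be arbitrarily small. The primes $3$ and $5$ are left open there. For $p=2$, infinite families with $\lvert\Aut(G)\rvert=\lvert G\rvert$ appear in \cite{NO}. The idea of starting with a perfect Lie algebra with nonzero center is taken from \cite{GJ,GOR}, and that of removing automorphisms of order prime to $p$ by means of a graph goes back to \cite{HL}. As for T\u{a}rn\u{a}uceanu's problem, the answer is negative for abelian groups \cite{McC}. We make no claim of priority for unrestricted finite groups, but only for nilpotent ones.

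Section \ref{se:preliminaries} contains three lemmas on congruence subgroups. Our groups are defined in Section \ref{se:groups}, where their automorphisms are determined. In Section \ref{se:orders} these automorphisms are counted and the parameters are adjusted.

\medskip

\section{Notation and preliminary results}\label{se:preliminaries}

Fix integers $e>k\geq 2$, and write $q=p^k$ and $R=\bZ/p^e\bZ$. Let $V=R^2$, with standard basis $\{u,v\}$ and alternating form $(.\vert.)$ such that $(u\vert v)=1$. For $1\leq j\leq e$, let $S_j$ be the group of matrices in $\SL_2(R)$ congruent to $1$ modulo $p^j$. Its order is $p^{3(e-j)}$. We put $S=S_k$, $\lambda=1+q$ and
\[
\delta=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&q\\0&1\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\q&1\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:relations}
\delta\sigma\delta^{-1}=\sigma^{\lambda^2},\qquad \delta^{-1}\tau\delta=\tau^{\lambda^2}.
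\end{equation}
The group $1+qR$ is generated by $\lambda$, so the Gauss decomposition shows that $S=\langle\tau\rangle\langle\delta\rangle\langle\sigma\rangle$. Note also that $V^S=p^{e-k}V$ and $[V,S]=qV$.

As usual, $H'$, $Z(H)$ and $\Phi(H)$ denote the derived subgroup, the center and the Frattini subgroup of a group $H$.

\begin{lemma}\label{le:abelianization}
Assume $e>2k$, and let $q'=q$ if $p$ is odd and $q'=2q$ if $p=2$. Then
\[
S/S'\cong \bZ/q\bZ\times(\bZ/q'\bZ)^2,
\]
with basis given by $\delta,\sigma,\tau$. Moreover, the map $1+qM\mapsto M\bmod p$ identifies $S/\Phi(S)$ with $\frsl_2(\bF_p)$.
\end{lemma}

\begin{proof}
By \eqref{eq:relations}, $\sigma^{q'}$ and $\tau^{q'}$ lie in $S'$. If $\mu=1+q^2$, then $\sigma\tau=\tau^{1/\mu}\diag(\mu,\mu^{-1})\sigma^{1/\mu}$. Since $q'$ divides $1-1/\mu$, we get $\diag(\mu,\mu^{-1})\in S'$, and this matrix generates $\langle\delta^q\rangle$.

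On the other hand, any $s=(s_{ij})\in S$ satisfies $s_{11}\equiv s_{22}\pmod{q'}$. It follows that
\[
s\mapsto\Bigl(\frac{s_{11}-1}{q},\frac{s_{12}}{qs_{11}},\frac{s_{21}}{qs_{22}}\Bigr)
\]
is a homomorphism $S\rightarrow\bZ/q\bZ\times(\bZ/q'\bZ)^2$. It takes $\delta,\sigma,\tau$ to the standard basis, and both assertions follow.
\end{proof}

We denote by $Z^1(S,V)$ the group of cocycles, that is, of maps $c:S\rightarrow V$ with $c(ss')=c(s)+sc(s')$.

\begin{lemma}\label{le:cocycles}
Assume $e>2k$. Then every element of $Z^1(S,V)$ is the sum of a coboundary and a cocycle with values in $p^{e-k-1}V$. The order of $Z^1(S,V)$ is $p^{2e+2k}$ if $p\neq 3$, and $3^{2e+2k+2}$ if $p=3$.
\end{lemma}

\begin{proof}
The order of $\delta$ is $p^{e-k}$, and $\sum_{0\leq i<p^{e-k}}\delta^i$ is $p^{e-k}$ times an invertible matrix. Hence any cocycle satisfies $p^{e-k}c(\delta)=0$, that is, $c(\delta)\in qV=(\delta-1)V$. Thus $Z^1(S,V)$ is the sum of the group of coboundaries and the subgroup $C=\{c: c(\delta)=0\}$, and its order is $p^{2e-2k}\lvert C\rvert$.

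Take $c\in C$ and write $c(\sigma)=xu+yv$. By \eqref{eq:relations},
\[
\delta c(\sigma)=c(\sigma^{\lambda^2})=\lambda^2c(\sigma)+\binom{\lambda^2}{2}(\sigma-1)c(\sigma).
\]
The coefficient of $v$ gives $(\lambda^3-1)y=0$. Therefore $qy=0$ if $p\neq 3$, and $3qy=0$ if $p=3$. Since $q$ divides $\binom{\lambda^2}{2}$, the last summand above vanishes, and the coefficient of $u$ gives $qx=0$. The same holds for $c(\tau)$, with $u$ and $v$ interchanged. In particular, $c$ takes values in $p^{e-k-1}V$.

The elements of $C$ with $qc(\sigma)=qc(\tau)=0$ are the homomorphisms $S\rightarrow V^S\cong(\bZ/q\bZ)^2$ which vanish on $\delta$. By Lemma \ref{le:abelianization} there are $q^4$ of them. They exhaust $C$ if $p\neq 3$, and they form a subgroup of index at most $9$ if $p=3$.

Finally, let $p=3$. For $s\in S$ write $s_{11}=1+q\xi$ and $s_{12}=q\eta$, and define
\[
c(s)=3^{e-k-1}\bigl((\eta+q\xi\eta)v-q\eta^2u\bigr).
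\]
If $s'$ has coordinates $\xi',\eta'$, then the coordinates of $ss'$ are congruent to $\xi+\xi'$ modulo $3$, and to $\eta+\eta'+q(\xi\eta'-\xi'\eta)$ modulo $3q$. Hence
\[
c(ss')-c(s)-sc(s')=3^{e-k-1}\cdot 3q\,(\xi\eta'v-\eta\eta'u)=0.
\]
This cocycle lies in $C$, with $qc(\sigma)\neq 0$ and $c(\tau)=0$. Interchanging $u$ and $v$ we get another one with the roles of $\sigma$ and $\tau$ reversed, so the index is exactly $9$.
\end{proof}

Let now $\calT$ be a free $R$-module with basis $\{x_1,\ldots,x_t\}$, and let $S$ act on
\[
A=V\otimes_R\calT
\]
through the first factor. This action is faithful, and we denote by $\calN$ the normalizer of $S$ in $\GL(A)$.

\begin{lemma}\label{le:normalizer}
An element $\phi\in\GL(A)$ belongs to $\calN$ if and only if
\begin{equation}\label{eq:phi}
\phi\equiv g\otimes a\pmod{p^{e-k}}
\end{equation}
for some $g\in\GL(V)$ and $a\in\GL(\calT)$. In this case $\phi s\phi^{-1}=gsg^{-1}$ for any $s\in S$.
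\end{lemma}

\begin{proof}
An endomorphism of $V$ commutes with $\sigma$ and $\tau$ if and only if it is scalar modulo $p^{e-k}$, and then it commutes with $S$. Applying this to the $2\times 2$ blocks of a matrix, we see that the centralizer of $S$ in $\GL(A)$ consists of the elements congruent to some $1\otimes a$ modulo $p^{e-k}$. Since $S$ is normal in $\GL(V)$, any $\phi$ as in \eqref{eq:phi} normalizes $S$ and acts on it as stated.

Conversely, let $\phi\in\calN$, and let $\tilde V$ be the module $V$ twisted by the automorphism $s\mapsto\phi s\phi^{-1}$. Then $\phi$ is an isomorphism of $S$-modules $V^t\rightarrow\tilde V^t$, so $V\cong\tilde V$ by the Krull--Schmidt theorem. This gives $g\in\GL(V)$ such that $(g\otimes 1)^{-1}\phi$ centralizes $S$.
\end{proof}

Consider the semidirect product $Q=A\rtimes S$. For $c\in Z^1(S,A)$ and $\phi\in\calN$, the map
\begin{equation}\label{eq:gamma}
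\gamma_{c,\phi}:(y,s)\mapsto\bigl(\phi y+c(\phi s\phi^{-1}),\,\phi s\phi^{-1}\bigr)
\end{equation}
is an automorphism of $Q$. As the action of $S$ is faithful, every automorphism of $Q$ which preserves $A$ has this form, for a unique pair $(c,\phi)$.

If $e>2k$, then $Q/Q'=A/qA\times S/S'$ has exponent dividing $pq$, and
\begin{equation}\label{eq:X}
X:=Q/\Phi(Q)=A/pA\oplus\frsl_2(\bF_p)
\end{equation}
has dimension $2t+3$. Any cocycle takes values in $pA$, by Lemma \ref{le:cocycles}. Hence $\gamma_{c,\phi}$ acts as $\phi$ on the first summand of $X$, and as conjugation by $g$ on the second.

\medskip

\section{A family of $p$-groups and the description of their automorphisms}\label{se:groups}

Throughout this section $t,k,e,m,f$ are integers such that
\begin{equation}\label{eq:parameters}
t\geq 8,\qquad k\geq 2,\qquad e\geq 4k,\qquad k+1\leq f\leq m\leq e-k-1.
\end{equation}
We put $r=\binom{t}{2}$. Double subscripts on the symbols $f,\hat z,z,\theta$ below stand for unordered pairs of distinct elements of $\{1,\ldots,t\}$. Let $f_{12}=f$, and let $f_{ij}=m$ for all the other pairs.

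\begin{example}\label{ex:Ghat}
Let $\hat D$ be the direct sum of $r$ cyclic groups $\langle\hat z_{ij}\rangle$ of orders $p^{f_{ij}+1}$. The subgroup $D=p\hat D$ is the direct sum of the cyclic groups generated by the elements $z_{ij}=p\hat z_{ij}$, of orders $p^{f_{ij}}$. Define $R$-bilinear maps $\beta_0:\calT\times\calT\rightarrow D$ and $\beta:A\times A\rightarrow D$ by
\[
\beta_0(x_i,x_j)=\begin{cases}z_{ij}&\text{if $i<j$,}\\ 0&\text{otherwise,}\end{cases}
\qquad
\beta(w\otimes x,w'\otimes x')=(w\vert w')\beta_0(x,x').
\]
The map $\beta$ is $S$-invariant, and it vanishes if one of its arguments lies in $p^{e-k-1}A$. The set $\hat G=A\times\hat D\times S$ is a $p$-group with the product
\[
(y,z,s)(y',z',s')=\bigl(y+sy',\,z+z'+\beta(y,sy'),\,ss'\bigr).
\]
The subgroup $\hat D$ is central, $\hat G/\hat D=Q$, and $\zeta:(y,z,s)\mapsto z+D$ is a homomorphism $\hat G\rightarrow\hat D/D$.

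The commutator of two elements lying over $y,y'\in A$ is the element $b(y,y')=\beta(y,y')-\beta(y',y)$ of $D$. Thus
\begin{equation}\label{eq:b}
b(w\otimes x,w'\otimes x')=(w\vert w')\,d_{x,x'},
\end{equation}
where $d_{x,x'}=\beta_0(x,x')+\beta_0(x',x)$ is the symmetric bilinear map with $d_{x_i,x_i}=0$ and $d_{x_i,x_j}=z_{ij}$ for $i\neq j$. \qed
\end{example}

\begin{remark}
Equation \eqref{eq:b} is the bracket of a Lie algebra
\[
\frg=\frsl(V)\oplus(V\otimes\calT)\oplus\frd
\]
of the type considered in \cite[Section 3]{BE}, with a single copy of the adjoint module and with $\frd$ central. The dimension of $\frd$ is quadratic in $t$, while the relations $d_{x_i,x_i}=0$ leave few symmetries of $\calT$. This is what makes both large and small automorphism groups possible. \qed
\end{remark}

The group $\hat G$ may have automorphisms of order prime to $p$. We remove them by passing to a subgroup.

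\begin{example}\label{ex:G}
Let $E$ be the tree on $\{1,\ldots,t\}$ formed by the path $2,3,\ldots,t$ and the edge $\{1,4\}$. Its three arms have different lengths, so it has no nontrivial automorphisms. The number of pairs which are not edges of $E$ is $\binom{t-1}{2}\geq 2t+4$. Hence we may choose linear forms $\theta_{ij}\in X^*$ such that:
\begin{enumerate}
\item $\theta_{ij}=0$ if and only if $\{i,j\}$ is an edge of $E$,
\item among the $\theta_{ij}$ there are a basis of $X^*$ and the sum of the elements of this basis.
\end{enumerate}
They define a homomorphism $\theta=\sum_{i<j}\theta_{ij}\hat z_{ij}$ from $Q$ to $\hat D/D\cong\bF_p^r$. We put
\[
G=G(t,k,e,m,f)=\{(y,z,s)\in\hat G: z+D=\theta(y,s)\}.
\]
This is a subgroup of $\hat G$ with $G\hat D=\hat G$ and $G\cap\hat D=D$, so that $G/D=Q$. We denote by $N$ the preimage of $A$ in $G$. By \eqref{eq:b}, $N'=D$. \qed
\end{example}

\begin{proposition}\label{pr:characteristic}
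The subgroups $N$ and $D$ are characteristic in $G$.
\end{proposition}

\begin{proof}
The center of $Q$ is $A^S=p^{e-k}A$, and its preimage in $G$ is central. Hence $G/Z(G)=\bar A\rtimes S$, where $\bar A=\bar V\otimes\calT$ and $\bar V=V/p^{e-k}V$.

We claim that $P=\bar A\times S_{e-k}$ is the only abelian subgroup of largest order in $G/Z(G)$. Indeed, let $B$ be an abelian subgroup, let $B_0$ be its image in $S$, and let $p^j$ be the index of $\bar V^{B_0}$ in $\bar V$. Then $\lvert B\cap\bar A\rvert\leq p^{-tj}\lvert\bar A\rvert$. Also, $B_0$ acts trivially on $p^j\bar V$, so $\lvert B_0\rvert\leq p^{3(k+j)}$. Therefore $\lvert B\rvert\leq p^{(3-t)j}\lvert P\rvert$. Finally, $j=0$ means that $B\subseteq P$. This proves the claim.

Let $\alpha\in\Aut(G)$. It acts on $P$, and on the quotient of $P$ by the subgroup of elements of order dividing $q$. Since
\[
S_{e-k}=\{1+p^{e-k}M: M\in\frsl_2(\bZ/q\bZ)\}
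\]
has exponent $q$, this quotient is $A/p^{e-2k}A$. The automorphism induced on it normalizes the image of $S$. By Lemma \ref{le:normalizer}, with $e-2k$ in place of $e$, it is congruent to some $g\otimes a$ modulo $p^{e-3k}$, and hence modulo $q$.

Consequently, $\alpha$ takes an element of $N$ lying over $y\in A$ to an element lying over
\[
\bigl(y_1,\,1+p^{e-k}\eta(y)\bigr)\in Q,\qquad y_1\equiv(g\otimes a)y\pmod q,
\]
where $\eta:A\rightarrow\frsl_2(\bZ/q\bZ)$ is additive. We must show that $\eta=0$. The rest of the computation takes place modulo $q$.

Two elements $(y_1,s_1)$ and $(y_2,s_2)$ of $Q$, with $s_1,s_2\in S_{e-k}$, commute if and only if $(s_1-1)y_2=(s_2-1)y_1$. For any $w\in V$ and $i\neq j$ we have $b(w\otimes x_i,w\otimes x_j)=0$, and therefore
\[
\eta(w\otimes x_i)gw\otimes ax_j=\eta(w\otimes x_j)gw\otimes ax_i.
\]
As $ax_i$ and $ax_j$ are part of a basis, $\eta(w\otimes x_i)gw=0$. Thus, for fixed $i$, the bilinear map $(w,w')\mapsto\eta(w\otimes x_i)gw'$ is alternating, and so it equals $(w\vert w')w_0$ for some vector $w_0$. The trace of $\eta(w\otimes x_i)$ is then $(w\vert g^{-1}w_0)$. It vanishes for all $w$, so $w_0=0$. We conclude that $\eta=0$. Hence $\alpha(N)=N$, and also $\alpha(D)=D$, because $D=N'$.
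\end{proof}

Every automorphism of $G$ thus induces one of the maps \eqref{eq:gamma}, and we have to decide which ones occur.

\begin{definition}
An element $\phi\in\calN$ is \emph{admissible} if there is $\psi\in\Aut(D)$ such that $\psi\bigl(b(y,y')\bigr)=b(\phi y,\phi y')$ for all $y,y'\in A$. With $g$ and $a$ as in \eqref{eq:phi}, this means that
\begin{equation}\label{eq:psi}
\psi(d_{x,x'})=\det(g)\,d_{ax,ax'}\qquad\text{for all $x,x'\in\calT$.}
\end{equation}
\end{definition}

The map $\psi$ is determined by $\phi$. It extends to an automorphism $\hat\psi$ of $\hat D$: it is enough to choose $\hat\psi(\hat z_{ij})$ with $p\hat\psi(\hat z_{ij})=\psi(z_{ij})$, and the resulting endomorphism is injective because $D$ contains all the elements of order $p$. We denote by $\bar\psi$ the map induced on $\hat D/D$. Under the isomorphism $\hat D/D\rightarrow D/pD$ given by multiplication by $p$, it is the reduction of $\psi$, so it does not depend on the choice of $\hat\psi$.

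\begin{lemma}\label{le:lifting}
The map $\gamma_{c,\phi}$ is induced by an automorphism of $G$ if and only if $\phi$ is admissible and
\begin{equation}\label{eq:theta}
\theta\circ\gamma_{c,\phi}=\bar\psi\circ\theta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be admissible, and fix any extension $\hat\psi$ of $\psi$. We first construct $\hat\alpha\in\Aut(\hat G)$ which induces $\gamma_{c,\phi}$ on $Q$ and $\hat\psi$ on $\hat D$, and such that
\begin{equation}\label{eq:zeta}
\zeta\circ\hat\alpha=\bar\psi\circ\zeta.
\end{equation}
We may treat $\gamma_{c,1}$ and $\gamma_{0,\phi}$ separately.

If $c$ is a coboundary, $\gamma_{c,1}$ is induced by an inner automorphism. If $c$ takes values in $p^{e-k-1}A$, then $(y,z,s)\mapsto(y+c(s),z,s)$ is an automorphism of $\hat G$. These automorphisms fix $\hat D$ pointwise and preserve $\zeta$. By Lemma \ref{le:cocycles}, this takes care of all the maps $\gamma_{c,1}$.

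For $\gamma_{0,\phi}$, put
\[
\rho_{ij}=\psi\bigl(\beta_0(x_i,x_j)\bigr)-\det(g)\beta_0(ax_i,ax_j).
\]
By \eqref{eq:psi}, $\rho_{ij}+\rho_{ji}=0$ for all $i,j$, and in particular $2\rho_{ii}=0$. Define $\omega:A\rightarrow D$ by
\[
\omega\Bigl(\sum_i w_i\otimes x_i\Bigr)=\sum_{i<j}(w_i\vert w_j)\rho_{ij}+\sum_i(w_i\vert u)(w_i\vert v)\rho_{ii}.
\]
The second sum vanishes for odd $p$, and it depends only on the $w_i$ modulo $2$ for $p=2$. Hence $\omega$ is $S$-invariant. For $y=\sum_i w_i\otimes x_i$ and $y'=\sum_i w_i'\otimes x_i$ we have
\[
\omega(y+y')-\omega(y)-\omega(y')=\sum_{i,j}(w_i\vert w_j')\rho_{ij}=\psi\bigl(\beta(y,y')\bigr)-\beta(\phi y,\phi y').
\]
These two properties show that
\[
(y,z,s)\mapsto\bigl(\phi y,\,\hat\psi(z)-\omega(y),\,\phi s\phi^{-1}\bigr)
\]
is an automorphism of $\hat G$. It satisfies \eqref{eq:zeta}, and this completes the construction of $\hat\alpha$.

Any other automorphism of $\hat G$ inducing $\gamma_{c,\phi}$ and $\hat\psi$ differs from $\hat\alpha$ by a homomorphism $Q\rightarrow\hat D$. The image of such a homomorphism is annihilated by $pq$, so it is contained in $D$, because $f_{ij}\geq k+1$. Therefore all these automorphisms satisfy \eqref{eq:zeta}. Since $G$ is defined by the equation $\zeta=\theta$, any of them preserves $G$ if and only if \eqref{eq:theta} holds.

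This proves that the conditions are sufficient. Conversely, let $\alpha\in\Aut(G)$ induce $\gamma_{c,\phi}$. Then $\phi$ is admissible, with $\psi=\alpha\vert_D$. The maps $\alpha$ and $\hat\psi$ combine to an automorphism of the central product $\hat G=G\hat D$ which preserves $G$, so \eqref{eq:theta} holds.
\end{proof}

\begin{proposition}\label{pr:image}
The map $\gamma_{c,\phi}$ is induced by an automorphism of $G$ if and only if $g$ and $a=(a_{ij})$ in \eqref{eq:phi} can be chosen so that
\begin{equation}\label{eq:conditions}
g\equiv 1,\quad a\equiv 1\pmod p,\qquad 2a_{ij}\equiv 0\pmod{p^{f_{ij}}}\quad\text{for $i\neq j$.}
\end{equation}
\end{proposition}

\begin{proof}
Assume that $\phi$ is admissible and that \eqref{eq:theta} holds. As $d_{x_i,x_i}=0$, equation \eqref{eq:psi} gives $d_{ax_i,ax_i}=0$, that is,
\begin{equation}\label{eq:columns}
2a_{ji}a_{li}\equiv 0\pmod{p^{f_{jl}}}\qquad\text{for all $i$ and all $j\neq l$.}
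\end{equation}
Since $a$ is invertible, there is a permutation $\pi$ such that all the entries $a_{\pi(i)i}$ are units. Then \eqref{eq:columns} and $f_{jl}\geq 3$ show that the other entries are divisible by $p$, also when $p=2$. Hence $\bar\psi$ takes the class of $\hat z_{ij}$ to a nonzero multiple of the class of $\hat z_{\pi(i)\pi(j)}$. Equation \eqref{eq:theta} becomes
\[
\theta_{\pi(i)\pi(j)}\circ\gamma_{c,\phi}=\kappa_{ij}\theta_{ij},\qquad\text{with $0\neq\kappa_{ij}\in\bF_p$.}
\]
By condition (1) in Example \ref{ex:G}, $\pi$ is an automorphism of $E$, so $\pi=1$. Thus every nonzero $\theta_{ij}$ is an eigenvector for the action of $\gamma_{c,\phi}$ on $X^*$. Condition (2) then forces $\gamma_{c,\phi}$ to act on $X$ as a scalar. But on the summand $\frsl_2(\bF_p)$ in \eqref{eq:X} it acts as an automorphism of a nonabelian Lie algebra, so this scalar is $1$.

Therefore $g\otimes a\equiv 1\pmod p$. After multiplying $g$ by a unit and $a$ by its inverse, both are congruent to $1$ modulo $p$. The remaining congruences in \eqref{eq:conditions} are the case $l=i$ of \eqref{eq:columns}.

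Conversely, assume \eqref{eq:conditions}. We check \eqref{eq:columns} first. It is clear if $i\in\{j,l\}$. Otherwise, one of the pairs $\{i,j\}$ and $\{i,l\}$ is not $\{1,2\}$, so $2a_{ji}$ or $2a_{li}$ is divisible by $p^m$, and \eqref{eq:columns} holds too. Thus $d_{ax_i,ax_i}=0$ for all $i$.

Next, $p^{f_{ij}}d_{ax_i,ax_j}=0$ for $i\neq j$. Only the pair $\{1,2\}$ needs a proof. The coefficient of $z_{jl}$ in $d_{ax_1,ax_2}$ is $a_{j1}a_{l2}+a_{l1}a_{j2}$. If $l\geq 3$ it is divisible by $p^{m-1}$, and the remaining generator $z_{12}$ has order $p^f$.

Hence $\psi(z_{ij})=\det(g)d_{ax_i,ax_j}$ defines an endomorphism of $D$ which satisfies \eqref{eq:psi}. It induces the identity on $D/pD$, so it is an automorphism and $\bar\psi=1$. As $\gamma_{c,\phi}$ acts trivially on $X$, equation \eqref{eq:theta} holds, and Lemma \ref{le:lifting} applies.
\end{proof}

\medskip

\section{Groups of order $p^n$ with exactly $p^h$ automorphisms}\label{se:orders}

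We keep the notation of Section \ref{se:groups}, and write
\[
\Sigma=\sum_{i<j}f_{ij}=(r-1)m+f,\qquad C_t=3t^2+2t-3+(2t+3)r.
\]
Also, let $\varepsilon_2=2t(t-1)$, $\varepsilon_3=2t$, and $\varepsilon_p=0$ for $p\geq 5$.

\begin{proposition}\label{pr:count}
If the parameters satisfy \eqref{eq:parameters}, then $G(t,k,e,m,f)$ has order $p^n$ and its automorphism group has order $p^h$, where
\begin{equation}\label{eq:nh}
\begin{split}
n&=(2t+3)e-3k+\Sigma,\\
h&=(t^2+2t+3)e+C_tk-2\Sigma-(t+3)+\varepsilon_p.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The value of $n$ follows from $\lvert G\rvert=\lvert A\rvert\lvert S\rvert\lvert D\rvert$. For $h$ we use the homomorphism $\Aut(G)\rightarrow\Aut(Q)$ given by Proposition \ref{pr:characteristic}.

An automorphism in its kernel is trivial on $N'=D$, so the kernel is isomorphic to $\Hom(Q,D)$. The exponent of $Q/Q'$ divides $p^{f_{ij}}$ for all $i\neq j$, so this group has order $\lvert Q/Q'\rvert^r$. By Lemma \ref{le:abelianization}, the kernel contributes $(2t+3)rk$ to $h$, with an extra summand $2r=t(t-1)$ if $p=2$.

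The image is described in Proposition \ref{pr:image}. The cocycle $c$ is an arbitrary element of $Z^1(S,A)=Z^1(S,V)^t$. By Lemma \ref{le:cocycles} it contributes $2te+2tk$, with an extra summand $2t$ if $p=3$.

It remains to count the maps $\phi$. Modulo $p^{e-k}$, conditions \eqref{eq:conditions} allow $p^{4(e-k-1)}$ matrices $g$, and $p^{e-k-1}$ values for each diagonal entry of $a$. They allow $p^{e-k-f_{ij}}$ values for $a_{ij}$, $i\neq j$, or twice as many if $p=2$. The product $g\otimes a$ determines the pair $(g,a)$ up to a scalar congruent to $1$ modulo $p$, and there are $p^{e-k-1}$ such scalars. Finally, each product has $p^{4t^2k}$ liftings modulo $p^e$. Hence $\phi$ contributes
\[
(t+3)(e-k-1)+t(t-1)(e-k)-2\Sigma+4t^2k,
\]
with an extra summand $t(t-1)$ if $p=2$. The sum of the three contributions is the value of $h$ in \eqref{eq:nh}.
\end{proof}

\begin{example}\label{ex:explicit}
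For $t=8$ and $k=2$ we have $\Sigma=27m+f$, and \eqref{eq:nh} reads
\[
n=19e+\Sigma-6,\qquad h=83e-2\Sigma+1463+\varepsilon_p.
\]
For $p=3$, the group $G(8,2,87,84,83)$ has order $3^{3998}$ and exactly $3^{3998}$ automorphisms. For $p=5$, and for every larger prime, the group $G(8,2,88,85,72)$ has order $p^{4033}$ and exactly $p^{4033}$ automorphisms. \qed
\end{example}

Solving \eqref{eq:nh} in general, we arrive at our main result:

\begin{theorem}\label{th:main}
For every real number $K>1$ there is an integer $n_0$ with the following property. For every prime $p$, and all integers $n,h$ with $n\geq n_0$ and $n/K\leq h\leq Kn$, there exists a group of order $p^n$ with exactly $p^h$ automorphisms.
\end{theorem}

\begin{proof}
Fix $t\geq 8$, with $t+3$ prime to $6$, large enough that
\begin{equation}\label{eq:t}
t^2+2t+3>K(2t+3)\qquad\text{and}\qquad r+2t+3>K(3t+3).
\end{equation}
Below, $O(1)$ denotes a quantity bounded in terms of $t$ alone. In particular, $\varepsilon_p=O(1)$.

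The system \eqref{eq:nh} is equivalent to its first equation together with
\begin{equation}\label{eq:h2n}
h+2n=(t+3)^2e+(C_t-6)k-(t+3)+\varepsilon_p.
\end{equation}
We have $2(C_t-6)=2t^3+7t^2+t-18\equiv-12\pmod{t+3}$, so $C_t-6$ is prime to $t+3$. Therefore, given $p$, $n$ and $h$, there are integers $k$ and $e$ which satisfy \eqref{eq:h2n}, with $2\leq k\leq(t+3)^2+1$. Define $\Sigma$ by the first equation in \eqref{eq:nh}. Then
\begin{align*}
(t+3)^2e&=h+2n+O(1),\\
(t+3)^2\Sigma&=(t^2+2t+3)n-(2t+3)h+O(1),\\
(t+3)^2(re-\Sigma)&=(r+2t+3)h-(3t+3)n+O(1).
\end{align*}
By \eqref{eq:t}, the numbers $e$, $\Sigma$ and $re-\Sigma$ tend to infinity with $n$, uniformly in $p$ and in $h\in[n/K,Kn]$.

Finally, put $m=\lceil\Sigma/r\rceil$ and $f=\Sigma-(r-1)m$, so that $m-r<f\leq m$. Then $f$ and $e-m$ tend uniformly to infinity too, while $k$ is bounded. Hence \eqref{eq:parameters} holds as soon as $n$ exceeds a bound which depends only on $K$. By Proposition \ref{pr:count}, $G(t,k,e,m,f)$ is the required group.
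\end{proof}

\begin{corollary}\label{co:problems}
The following assertions hold:
\begin{enumerate}
\item There is an integer $n_0$ such that, for every prime $p$ and every $n\geq n_0$, some group $G$ of order $p^n$ satisfies $\lvert\Aut(G)\rvert=\lvert G\rvert$.
\item For every positive rational number $\rho$ there are infinitely many nonisomorphic finite nilpotent groups $G$ with $\lvert\Aut(G)\rvert/\lvert G\rvert=\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is the case $h=n$ of Theorem \ref{th:main}. For the second, write $\rho=\prod_{p\in\Pi}p^{j_p}$, where $\Pi$ is a nonempty finite set of primes and $j_p\in\bZ$. For any large $n$ and any $p\in\Pi$, Theorem \ref{th:main} with $K=2$ gives a group $G_p$ of order $p^n$ with $p^{n+j_p}$ automorphisms. The automorphism group of $G=\prod_{p\in\Pi}G_p$ is $\prod_{p\in\Pi}\Aut(G_p)$, so $G$ has the required ratio.
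\end{proof}

\medskip

\section{Conclusion and open questions}

Theorem \ref{th:main} determines the pairs $(n,h)$ which occur for $p$-groups in any fixed range $n/K\leq h\leq Kn$, up to finitely many pairs. It says nothing about the upper end of the scale, where $h$ is quadratic in $n$, and it would be interesting to know whether gaps appear there. Also, the groups in Example \ref{ex:explicit} were chosen to be easy to analyze, not to be small. The least order of a nontrivial $p$-group of odd order with $\lvert\Aut(G)\rvert=\lvert G\rvert$ remains to be found.

\end{document}
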